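\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\pr{\mathbb P}
\def\ex{\mathbb E}
\def\Bin{\operatorname{Bin}}
\def\cR{\mathcal R}

\begin{document}
\title[Hamilton cycles and preferential attachment]{On Hamilton cycles in the Bollob\'as--Riordan preferential attachment graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_m^n$ be the Bollob\'as--Riordan preferential attachment graph with $m$ edges per vertex. We prove that $G_m^n$ is Hamiltonian with high probability (whp) if and only if $m\ge4$. This solves a problem of Frieze, P\'erez-Gim\'enez, Pra\l at and Reiniger, who proved Hamiltonicity for $m\ge 29500$. For every sufficiently large $m$ we show that the maximum number of edge-disjoint Hamilton cycles is whp exactly $\lfloor m/2\rfloor-1$, and that for even $n$ the largest degree of a regular spanning subgraph is whp exactly $m-2$. The proofs reduce these questions to a boundary problem for four differential equations.
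\end{abstract}
\maketitle

\section{Definitions, main results}

The growing network of Barab\'asi and Albert \cite{BA} was given a precise form by Bollob\'as and Riordan \cite{BR}. The graph $G_1^t$ is obtained from $G_1^{t-1}$ by adding the vertex $t$ and one edge with \emph{tail} $t$. The \emph{head} of this edge is a given vertex $v<t$ with probability $\deg(v)/(2t-1)$, and is $t$ itself with probability $1/(2t-1)$. Merging the vertices of $G_1^{mn}$ in consecutive groups of $m$ produces $G_m^n$. So each vertex of $G_m^n$ is the tail of $m$ edges, its \emph{out-edges}. Throughout, $m$ is fixed and $n\to\infty$. When we speak of cycles, matchings and $k$-factors ($k$-regular spanning subgraphs), loops are dropped and parallel edges count as one.

Frieze, P\'erez-Gim\'enez, Pra\l at and Reiniger \cite{FGPR} proved that whp $G_m^n$ has a perfect matching for $m\ge1260$, a Hamilton cycle for $m\ge29500$, and neither for $m=2$. They left the thresholds open, and asked in particular whether $G_3^n$ is Hamiltonian. Pittel \cite{Pit} sharpened their expansion estimates by means of the random pairing model, and deduced that $G_{16}^n$ has a path of linear length. For uniform attachment, Acan \cite{Aca} proved Hamiltonicity for $m\ge13$. We determine the Hamiltonicity threshold.

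\begin{theorem}\label{ham}
For $m\ge4$, whp $G_m^n$ has a Hamilton cycle. For $m\le3$, whp it has none.
\end{theorem}

For comparison, three out-edges suffice when the heads are uniform on $[n]$ (Bohman and Frieze \cite{BohF}).

How many edge-disjoint Hamilton cycles are there? When the Erd\H os--R\'enyi process reaches minimum degree $m$, it has $\lfloor m/2\rfloor$ of them (Bollob\'as and Frieze \cite{BolF}). A random graph of large constant average degree, conditioned on minimum degree at least $m$, has $\lfloor (m-1)/2\rfloor$ (Bollob\'as, Cooper, Fenner and Frieze \cite{BCFF}). Preferential attachment gives a third answer.

\begin{theorem}\label{pack}
{\bf (1)} For $m\ge2$, whp $G_m^n$ has no $k$-factor with $k\ge m-1$.

{\bf (2)} There is $m_0$ such that, for $m\ge m_0$, whp $G_m^n$ contains $\lfloor m/2\rfloor-1$ Hamilton cycles and, if $m$ is odd and $n$ is even, a perfect matching, all edge-disjoint.
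\end{theorem}

By part (1), part (2) is best possible. We have not computed $m_0$. We conjecture that $m_0=4$ works.

In Section 2 we prove the negative statements. In Section 3 we attach to a pair $(m,k)$ a boundary problem, and call certain solutions \emph{obstacles}. If there is no obstacle, then $G_m^n$ has an almost perfect fractional $k$-matching, even after a small proportion of its edges is set aside. This step uses the cavity method in the form developed by Bordenave, Lelarge and Salez \cite{BLS}, Salez \cite{Sal} and Lelarge \cite{Lel}.

Section 4 is the core of the paper. There we rule out obstacles for $k=m-2$ with $m$ large, and for $k=2$ with $m\ge4$. We do not solve the equations. Instead we find integral identities in which the two halves of the system can be estimated separately. In Section 5 we use the edges set aside, and P\'osa's rotations \cite{Pos}, to produce the Hamilton cycles.

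We need two descriptions of $G_m^n$.

\subsection*{The pairing model} We use the version in \cite[Section 2]{Pit}. Let $W_i$ be the sum of the first $i$ terms in a sequence of independent exponentials with mean $1$, and put
\[
\xi_v=W_{mv}^{1/2}-W_{m(v-1)}^{1/2},\qquad \xi(Z)=\sum_{v\in Z}\xi_v .
\]
Conditioned on $\mathbf W=\{W_i\}$, the $mn$ edges choose their heads independently. The $i$-th edge has tail $y=\lceil i/m\rceil$. Its head is a given $v<y$ with probability $\xi_vW_i^{-1/2}$, and is $y$ with probability at most $\xi_yW_i^{-1/2}$.

\subsection*{The local limit} Assign to vertex $v$ the \emph{position} $(v/n)^{1/2}$. The P\'olya point tree of Berger, Borgs, Chayes and Saberi \cite{BBCS} is the following branching process. The position of the root has density $2u$ on $[0,1]$. A vertex at position $u$ has $i$ \emph{old} children, with independent positions uniform on $[0,u]$. Its \emph{young} children form a Poisson process on $[u,1]$ of intensity $\Gamma_j/u$, where $\Gamma_j$ is an independent Gamma variable with shape $j$ and scale $1$. Here $(i,j)$ equals $(m,m)$ for the root, $(m,m+1)$ for an old child, and $(m-1,m)$ for a young child.

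\begin{lemma}[{\cite{BBCS}; in this form \cite[Model (A)]{GHHR}, see also \cite[Chapter 5]{Hof}}]\label{local}
The graph $G_m^n$, with its positions, converges locally in probability to the P\'olya point tree.
\end{lemma}

In particular, for each fixed $\ell$, whp only $o(n)$ vertices lie on cycles of length at most $\ell$.

\section{Factors of degree $m-1$ or more}

\begin{proof}[Proof of Theorem \ref{pack} (1)]
Fix a large $d$. Let $T$ be the set of vertices of degree at least $d$, and let $S$ be the set of vertices of degree $m$ with at least two neighbors in $T$. By \cite{BRST}, in probability,
\[
|T|/n\to \frac{m(m+1)}{d(d+1)}.
\]
A root at position $u$ has no young children with probability $u^m$. Independently, each of its old children has degree at least $d$ with probability
\[
\beta_d(u)=\frac1u\int_0^u\pr\bigl(m+1+\operatorname{Poisson}(\Gamma_{m+1}(1-v)/v)\ge d\bigr)\,dv .
\]
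Substituting $v=y/d$ and using Fatou's lemma, we get $\liminf_{d\to\infty} d\beta_d(u)\ge(m+1)/u$. By Lemma \ref{local}, $|S|/n$ converges in probability to a constant $s_d$, and
\[
\liminf_{d\to\infty}d^2s_d\ge\binom m2(m+1)^2\int_0^12u^{m-1}\,du=(m-1)(m+1)^2 .
\]
So for $d$ large, whp $|S|>(m-1)|T|$. As $S\neq\emptyset$, there is no $k$-factor with $k>m$. In a $k$-factor with $k\in\{m-1,m\}$, each vertex of $S$ has at least $k-m+2\ge k/(m-1)$ neighbors in $T$. That would give $|S|\le(m-1)|T|$.
\end{proof}

Since $G_1^n$ is a forest, we have also proved the second half of Theorem \ref{ham}.

\section{Almost perfect fractional matchings}

From now on $2\le k\le m-2$.

\subsection{The boundary problem}
For $p\in[0,1]$ and $q\ge0$, let $N_{i,j}$ be a random variable with generating function
\[
\ex[z^{N_{i,j}}]=(1-pw)^i(1+qw)^{-j},\qquad w:=1-z .
\]
It is the sum of independent variables $\Bin(i,p)$ and $\operatorname{Poisson}(q\Gamma_j)$. Define the following functions of $(p,q)$:
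\begin{align*}
f&=\pr(N_{m,m+1}<k),& f^*&=\pr(N_{m-1,m}<k),&\Delta&=f^*-f,\\
R&=\pr(N_{m,m}\le k),& g&=\ex(k-N_{m,m})_+,& h(p)&=g(p,0).
\end{align*}
The functions $f,f^*$ decrease in $p$ and $q$, and $f\le f^*\le R$. The function $h$ is convex and decreases from $k$ to $0$. From the generating functions we read off
\begin{equation}\label{ids}
g_p=-mf^*,\quad g_q=-mf,\quad kR=g+m(pf^*+qf),\quad R-f=(1+q)\pr(N_{m,m+1}=k).
\end{equation}
The first three identities imply
\begin{equation}\label{dR}
k\,dR=m(p\,df^*+q\,df).
\end{equation}

Our unknowns are four continuous functions $P,Q,\tilde P,\tilde Q$ of $u\in[0,1]$. We set $(p,q)=(P/u,Q/u)$ and $(\tilde p,\tilde q)=(\tilde P/u,\tilde Q/u)$. A tilde over a function means that it is evaluated at $(\tilde p,\tilde q)$. The boundary problem is
\begin{equation}\label{ode}
\begin{gathered}
P'=\tilde f,\qquad Q'=-\tilde f^*,\qquad \tilde P'=f,\qquad \tilde Q'=-f^*,\\
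P(0)=\tilde P(0)=Q(1)=\tilde Q(1)=0,\qquad P\le\tilde P,\quad Q\le\tilde Q .
\end{gathered}
\end{equation}
For a solution write
\[
a=P(1)=\int_0^1\tilde f\,du,\qquad b=\tilde P(1)=\int_0^1f\,du,\qquad H=u(g+\tilde g).
\]
Then $a\le b$ and $H(1)=h(a)+h(b)$. If $b=1$, then $f\equiv1$, and so $P\equiv Q\equiv0$. An \emph{obstacle} for $(m,k)$ is a solution with
\[
b<1\quad\text{and}\quad h(a)+h(b)\ge k .
\]

\begin{lemma}\label{basic}
{\bf (1)} Every solution satisfies
\begin{equation}\label{cons}
\begin{aligned}
H'&=k(R+\tilde R),&(P\tilde P)'&=u(pf+\tilde p\tilde f),\\
(P\tilde Q)'&=u(\tilde q\tilde f-pf^*),&(\tilde PQ)'&=u(qf-\tilde p\tilde f^*).
\end{aligned}
\end{equation}
{\bf (2)} With $\nu_j=\pr(N_{m,m+1}=j)$ and $F_j=\pr(N_{m,m+1}\le j)$,
\begin{equation}\label{mono}
uF_j'\ge(j+1)\bigl[\tilde f^*\nu_j+(1-\tilde f^*)\nu_{j+1}\bigr].
\end{equation}
The same holds with the two halves of the system interchanged. In particular $f$ and $\tilde f$ are nondecreasing in $u$, so that $p\le a$ and $\tilde p\le b$.
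\end{lemma}

\begin{proof}
{\bf (1)} By \eqref{ids}, $(ug)'=kR+m(f\tilde f^*-f^*\tilde f)$, and the last term cancels against its counterpart in $(u\tilde g)'$. The other identities are immediate.

{\bf (2)} The function $\Psi=(1-pw)^m(1+qw)^{-m-1}$ satisfies $p\Psi_p+q\Psi_q=-w\Psi_z$ and $\Psi_p-\Psi_q=w(\Psi-w\Psi_z)$. Since $up'=\tilde f^*-\tilde\Delta-p$ and $uq'=-\tilde f^*-q$,
\[
\frac uw\frac{d\Psi}{du}=\tilde f^*(z\Psi)_z+(1-\tilde f^*)\Psi_z+m\tilde\Delta\,\ex[z^{N_{m-1,m+1}}].
\]
Take the coefficient of $z^j$.
\end{proof}

\subsection{From the boundary problem to the graph}
\emph{Mark} each vertex of $G_m^n$ independently with probability $\eps$. Each marked vertex declares one of its $m$ out-edges, chosen uniformly, to be \emph{special}. Let $G(\eps)$ be the simple graph formed by the edges that are not special. A \emph{fractional $k$-matching} is a weighting of the edges by numbers in $[0,1]$ with total weight, or \emph{load}, at most $k$ at each vertex.

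\begin{theorem}\label{frac}
Suppose that $(m,k)$ has no obstacle. Then for every sufficiently small $\eps>0$, whp $G(\eps)$ has a fractional $k$-matching of weight $(k/2-o(1))n$.
\end{theorem}

\begin{proof}
Let $\mathcal T$ be the local limit of $G(\eps)$, with root $o$. The first two steps follow \cite{Lel}.

{\bf (1)} For positive numbers $X_{vy}$ on the arcs (directed edges) of a locally finite graph, let
\[
\cR(X)_{vy}=\Bigl(\sum_{|J|\le k-1}\prod_{x\in J}X_{xv}\Bigr)\Big/\Bigl(\sum_{|J|\le k}\prod_{x\in J}X_{xv}\Bigr),
\]
where $J$ runs over sets of neighbors of $v$ other than $y$. By \cite[Proposition 1]{Lel}, $\cR$ is nonincreasing in each variable, and $\la\cR(\la X)$ increases with $\la$.

Fix $\la>0$, and put $X^0\equiv\la$, $Y^j=\cR(X^j)$, $X^{j+1}=\la\cR(\la Y^j)$. As $j\to\infty$ we have $X^j\downarrow X$ and $Y^j\uparrow Y$, where $Y=\cR(X)$ and $X=\la\cR(\la Y)$. Both $X$ and $\la Y$ are fixed points of $(\la\cR)\circ(\la\cR)$, and $X$ is the largest one, so $\la Y\le X$. By induction on $j$, $X$ is nondecreasing and $Y$ is nonincreasing in $\la$. Define
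\[
\theta(v,y)=\frac{X_{vy}Y_{yv}}{1+X_{vy}Y_{yv}} .
\]
Choose a set $J$ of at most $k$ neighbors of $y$ with probability proportional to $\prod_{x\in J}X_{xy}$. Then $\theta(v,y)=\pr(v\in J)$. With the weights $\prod_{x\in J}\la Y_{xy}$ instead, $\theta(y,v)=\pr(v\in J)$. So $(\theta(v,y)+\theta(y,v))/2$ is a fractional $k$-matching of $\mathcal T$. By the mass transport principle \cite{AL}, its expected load at $o$ is $\ex\sum_v\theta(v,o)$.

On $G(\eps)$ use the same formula with $X^j,Y^j$. Divide the weight of each edge by $\max(1,\ell/k)$, where $\ell$ is the larger load at its two ends. This is a fractional $k$-matching whose loads are bounded local functions. As $n\to\infty$ and then $j\to\infty$, its expected average load tends to $\ex\sum_v\theta(v,o)$.

{\bf (2)} Let $\la\to\infty$. Call an arc \emph{strong} if $\lim Y>0$, and \emph{active} if $\lim X=\infty$. Strong arcs are active. Consider an arc $vy$ and the arcs $xv$ with $x\ne y$. By the two fixed point equations:
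\begin{itemize}
\item $vy$ is strong if and only if fewer than $k$ of the arcs $xv$ are active;
\item $vy$ is active if and only if fewer than $k$ of the arcs $xv$ are strong.
\end{itemize}
(In the second rule, ``if'' follows from $\la\cR(\la Y)\ge\la_0\cR(\la_0Y)\to\la_0$, for each fixed $\la_0$.)

Let $A$ and $\tilde A$ count the strong and the active arcs into $o$. By the description of $\theta$ through $J$, the sum of $\theta(v,o)$ over the active arcs $vo$ tends to $\min(k,\tilde A)$. If $A>k$, then no arc out of $o$ is active, and $\sum_v\theta(o,v)\to k$. Applying mass transport to the inactive arcs, we get
\[
\liminf_{\la\to\infty}\ex\sum_v\theta(v,o)\ge k-D_\eps,\qquad D_\eps:=\ex(k-\tilde A)_+-k\,\pr(A>k).
\]
Since no load exceeds $k$, it suffices to prove that $D_\eps\le0$ for small $\eps$.

{\bf (3)} Let $\sigma(u)$ be the probability that an old child at position $u$ sends a strong arc to its parent, given that their edge is present. Let $\sigma^*(u)$ be the probability that a young child at $u$ keeps the edge to its parent and sends a strong arc along it. Put $P(u)=\int_0^u\sigma$ and $Q(u)=\int_u^1\sigma^*$. Define $\tilde P\ge P$ and $\tilde Q\ge Q$ in the same way from the active arcs.

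An unmarked vertex at $u$ with parameters $(i,j)$ receives $N_{i,j}$ strong arcs and $\tilde N_{i,j}$ active arcs from its children. So the differential equations in \eqref{ode} hold up to errors of at most $\eps$, and
\[
D_\eps=\int_0^12u(\tilde g+kR-k)\,du+O(\eps).
\]
Suppose that $D_\eps>0$ along a sequence $\eps\to0$. The four functions are $1$-Lipschitz, so along a subsequence they converge uniformly to a solution of \eqref{ode}. For this solution, \eqref{ids} and \eqref{cons} give
\[
2u(\tilde g+kR)=(uH+m\tilde PQ-mP\tilde Q)' .
\]
Therefore $H(1)-k=\lim D_\eps\ge0$. As there is no obstacle, $b=1$. Hence $\delta:=P(1)+Q(0)\to0$ along the subsequence.

{\bf (4)} An inactive arc requires at least two strong arcs from children. At position $u$ this has probability $O(\delta^2/u^2)$. So $1-\tilde p=O(\delta/u)$, and $\tilde Q\ge1/4$ on $[0,1/2]$ once $\eps$ and $\delta$ are small.

A vertex at $u$ sends a strong arc only if two independent events occur. First, fewer than $k$ of its young children send active arcs, which has probability $O(u^m)$. Second, at most $m-3$ of its old children do so. It has at least $m-1$ old children in $\mathcal T$ if it is unmarked, and at least $m-2$ otherwise. So the second event has probability $O(\delta^2/u^2+\eps\delta/u)$.

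Integrating, $\delta=O(\delta^2+\eps\delta)$, and therefore eventually $\delta=0$. But then $A=0$ and $\tilde A\ge m-1$ almost surely, so $D_\eps=0$. This is a contradiction.
\end{proof}

\section{Absence of obstacles}

Throughout this section we suppose that an obstacle exists, and we put $t=1-b>0$. Integrals without limits are over $u\in[0,1]$.

\subsection{The case $k=m-2$}

\begin{theorem}\label{large}
For all sufficiently large $m$, the pair $(m,m-2)$ has no obstacle.
\end{theorem}

\begin{proof}
In this proof the asymptotic notation refers to $m\to\infty$, and $c>0$ denotes absolute constants. The function $P+Q$ has derivative $-\tilde\Delta\le0$. Put
\[
\mu=p+q,\qquad I=\int(R-f),\qquad \tilde I=\int(\tilde R-\tilde f),\qquad K=F_k-(k+1)(1+q)(\nu_k-\nu_{k+1}).
\]
By \eqref{mono} and the last identity in \eqref{ids},
\begin{equation}\label{pot}
\bigl((u+Q)F_k\bigr)'\ge(k+1)(R-f)+(1-\tilde f^*)K,
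\end{equation}
and likewise with the two halves interchanged.

{\bf (1)} Suppose that $\mu(u)\le0.99$. By the Chernoff bound $1-f\le e^{-cm}$, and so $K=1-o(1)$. Also $(1-f^*)\tilde K\ge-e^{-cm}(k+1)(\tilde R-\tilde f)$.

Suppose instead that $\mu(u)>0.99$. On $(0,0.95u]$ we have $\mu\ge1.04$, and so $f=o(1)$ there. Hence $p\le\tilde p\le0.05+o(1)$ at $u$, which gives $\tilde q\ge q\ge0.9$. Uniformly for $q\ge0.9$, Fourier inversion yields
\[
|\nu_k-\nu_{k+1}|\le\frac2\pi\int_0^\pi\frac{\sin(\phi/2)\,d\phi}{\bigl(1+4q(1+q)\sin^2(\phi/2)\bigr)^{m/2}}=\frac{1+o(1)}{\pi mq(1+q)} .
\]
So $K\ge F_k-0.36$. The variable $N_{m,m+1}$ is log-concave, hence unimodal, and is asymptotically normal uniformly for $q\ge0.9$. Therefore $\nu_{k+1}<\nu_k$ forces $F_k\ge0.4$, while otherwise $K\ge F_k$. In both cases $K\ge F_k/10$. For the same reason $\tilde K\ge0$.

Put $\Sigma=\int(1-\tilde f^*)K$, whose integrand is nonnegative. Integrating \eqref{pot} and its counterpart,
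\begin{equation}\label{II}
(k+1)I+\Sigma\le R(a,0),\qquad (1-e^{-cm})(k+1)\tilde I\le R(b,0).
\end{equation}

{\bf (2)} By \eqref{cons}, $H(1)=k(a+b+I+\tilde I)$, so $a+b+I+\tilde I\ge1$. For $k=m-2$ we have $h(x)=k-mx+1-R(x,0)+x^m$. Using $h(a)+h(b)\ge k$ once more, we obtain
\[
m(I+\tilde I)\ge m-m(a+b)\ge R(a,0)+R(b,0)-a^m-b^m .
\]
Also $h(a)\ge k/2$, so $a\le1/2+o(1)$. Comparison with \eqref{II} gives
\begin{equation}\label{Sig}
\Sigma\le b^m+O(1/m).
\end{equation}

{\bf (3)} Let $s=Q(0)=a+\int\tilde\Delta\le a+\tilde I$. We show that $s$ and $t$ are bounded away from $0$. The second factorial moment of $N_{m,m+1}$ gives $1-f=O(s^2/u^2)$, and so $t=\int(1-f)=O(s)$. By convexity of $h$,
\[
ka\le k-h(a)\le h(b)\le kt.
\]
Both $h(b)=\ex(\Bin(m,t)-2)_+$ and $R(b,0)=\pr(\Bin(m,t)\ge2)$ are at most $(mt)^2$. Hence $s=O(mt^2)$, and so $t\ge c/m$ and $b^m\le e^{-c}$.

On the other hand $K=1-o(1)$ for $u\ge2s$, and $\int\tilde f^*=s$. So $\Sigma\ge1-3s-o(1)$. By \eqref{Sig}, $s$ is bounded away from $0$. So is $t$, because $t\ge a\ge s-O(1/m)$. Now \eqref{Sig} becomes $\Sigma=O(1/m)$.

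{\bf (4)} We have $P+Q=s+O(1/m)$ on $[0,1]$, and $c\le s\le1/2+o(1)$. So $\mu=1+O(m^{-1/2})$ whenever $|u-s|\le m^{-1/2}$. On that interval the central limit theorem bounds both $F_k$ and $1-\tilde f^*\ge1-f^*$ away from $0$. Thus $\Sigma\ge cm^{-1/2}$, a contradiction.
\end{proof}

\subsection{The case $k=2$}

\begin{theorem}\label{two}
For $m\ge4$, the pair $(m,2)$ has no obstacle.
\end{theorem}

The proof occupies the rest of this section. We use the coordinates
\[
x=1-p,\qquad r=\frac{1-p}{1+q},\qquad \rho=1-r=\frac{P+Q}{u+Q}\ge p .
\]
For $k=2$,
\begin{equation}\label{expl}
f=\frac{r^{m+1}}{x^2}\bigl(1+(m+1)\rho-2p\bigr),\quad f^*=\frac{r^m}{x^2}(1+m\rho-2p),\quad \Delta=\frac{r^m\rho}{x^2}\bigl((m+1)\rho-2p\bigr).
\end{equation}
Each point $(p,q)$ with $p<1$ is joined to the axis $p=0$ by a level curve of $f$. We parametrize this curve by $p$.

\begin{lemma}\label{far}
Let $M$ be the supremum of $(m-1)\Delta+f^*-1$ over $p\le a$, $q\ge0$. Then
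\begin{equation}\label{fareq}
2+2mb-2(m+1)b^{m/(m+1)}\le a\Bigl(4-\frac{2mb}{1+(m-1)b}+\frac{m+1}mM\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Introduce
\[
U=4R-2mp\Delta=4r^m\Bigl(1+m\rho+\binom{m+1}2\frac{\rho^2}x\Bigr).
\]
By \eqref{ids} and \eqref{cons}, $u(U+\tilde U)$ is the derivative of $uH+m(P\tilde Q+\tilde PQ)+2mP\tilde P$. Therefore
\begin{equation}\label{UU}
2+2mab\le\int uU+\int u\tilde U .
\end{equation}

{\bf (1)} By \eqref{dR}, $dU=2m(p+q)\,df-2m\Delta\,dp$. So $U$ decreases along the level curves of $f$, and $dU/df=2mq$ on the axis $p=0$. Consequently, for any $s>0$, the function $uU-2msf$ of $(p,q)$ is maximal at $(0,s/u)$. At that point $r=u/(u+s)$, and
\[
f=(ur^{m+1})',\qquad uU=\bigl(2u^2r^m(1+m\rho)\bigr)' .
\]
Choosing $s$ with $(1+s)^{-m-1}=b=\int f$, we get
\[
\int uU\le2(m+1)b^{m/(m+1)}-2mb .
\]

{\bf (2)} For fixed $\rho$, the ratio
\[
\frac{U}{(1+q)f}=4\,\frac{(1+m\rho)(1-p)+\binom{m+1}2\rho^2}{1+(m+1)\rho-2p}
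\]
increases with $p$. Its value at $p=\rho$ is
\[
\zeta(\rho)=4+\frac{2m(m-1)\rho^2}{1+(m-1)\rho}.
\]
Hence $u\tilde U\le Z\tilde f$, where $Z=(u+\tilde Q)\zeta(\tilde\rho)$. As $\zeta$ is convex, evaluation at $\rho=1$ shows that $\zeta'\le2(m^2-1)/m$ and $\zeta-\rho\zeta'\ge2(m+1)/m$. Therefore
\[
Z'=(1-f^*)\bigl(\zeta(\tilde\rho)-\tilde\rho\zeta'(\tilde\rho)\bigr)-\Delta\zeta'(\tilde\rho)\ge-\frac{2(m+1)}mM .
\]
Now $Z(1)=\zeta(b)$, and $\int(1-u)\tilde f\le a/2$ because $\tilde f$ is nondecreasing. So $\int u\tilde U\le a(\zeta(b)+(m+1)M/m)$. Substitute the two bounds into \eqref{UU}.
\end{proof}

\begin{lemma}\label{reduce}
An obstacle for $(m,2)$ must have $m=4$ and $a>1/8$.
\end{lemma}

\begin{proof}
By \eqref{expl}, for fixed $\rho$ the function $(m-1)\Delta+f^*$ increases with $p\in[0,\rho]$.

{\bf (1)} Let $m\ge5$. Taking $p=\rho$ and $y=(m-2)\rho$,
\[
(m-1)\Delta+f^*\le r^{m-2}\bigl(1+(m-2)\rho+(m-1)^2\rho^2\bigr)\le e^{-y}(1+y+16y^2/9)<1.452,
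\]
the maximum being at $y=23/16$. So $(m+1)M/m\le0.55$. The left side of \eqref{fareq} and the fraction $2mb/(1+(m-1)b)$ increase with $m$, while $h$ decreases with $m$. It is therefore enough to contradict
\begin{equation}\label{five}
2+10b-12b^{5/6}\le a\Bigl(4.55-\frac{10b}{1+4b}\Bigr),
\end{equation}
given that $a\le b$ and $h(a)+h(b)\ge2$ for $h(p)=(1-p)^4(2+3p)$. As $h(0.217)<1$, we have $a<0.217$.

If $b\le0.217$, the left side of \eqref{five} exceeds $0.81$ and the right side is below $0.74$. If $b>0.217$, then
\[
4.6a\le2-h(a)\le h(b)=t^4(5-3t)\le\tfrac{25}{12}t^3,
\]
and so the right side is at most $1.54t^3$. By the binomial series the left side is at least $t^2(0.833+0.324t+0.175t^2+0.111t^3)$. The bracket minus $1.54t$ decreases on $[0,0.783]$ and is positive at $0.783$. So \eqref{five} fails.

{\bf (2)} Let $m=4$ and $a\le1/8$. For $p=\rho\le1/8$ we have $3\Delta+f^*=1+6\rho^2-16\rho^3+9\rho^4<1.07$. For $p=1/8$ we have
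\[
3\Delta+f^*=\tfrac{16}{49}r^4(3+13\rho+60\rho^2)<1.08,
\]
the maximum being at the positive root of $360\rho^2=55\rho+1$. So $M\le0.08$, and \eqref{fareq} gives
\begin{equation}\label{four}
2+8b-10b^{4/5}\le a\Bigl(4.1-\frac{8b}{1+3b}\Bigr).
\end{equation}
The left side is at least $t^2B(t)$, where $B(t)=0.8+0.32t+0.176t^2+0.112t^3$.

Suppose that $b\le0.445$, and replace $a$ by $1/8$. The left side minus the right side then decreases in $b$. At $b=0.445$ it exceeds $0.323-0.322>0$.

Suppose that $b>0.445$. Then $\frac{63}{16}a\le2-h(a)\le h(b)=2t^3(2-t)$, and the right side is at most $1.309t^3(2-t)$. The function $B(t)-1.309t(2-t)$ decreases on $[0,0.555]$, and at $0.555$ it exceeds $1.0509-1.0498>0$. So \eqref{four} fails in both cases.
\end{proof}

\subsection{The case $m=4$, $a>1/8$}
The remaining case needs a different combination of the identities \eqref{cons}. With $V=2R+\frac34(g+pf)$, we have
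\[
\bigl(u^{3/4}H+\tfrac34P\tilde P\bigr)'\le u^{3/4}(V+\tilde V),
\]
and hence
\begin{equation}\label{VV}
2+\tfrac34ab\le\int u^{3/4}V+\int u^{3/4}\tilde V .
\end{equation}
The advantage of $V$ is that it is nearly a function of $f$ alone, and we know $\int f$ and $\int\tilde f$. Define $\Phi$ by the condition that $V=\Phi(f)$ on the axis $p=0$. In parametric form,
\begin{equation}\label{Phi}
f=r^5(6-5r),\qquad \Phi=r^4(34.5-51r+20r^2),\qquad \frac{d\Phi}{df}=\frac{1+5\rho+40\rho^2}{10r\rho}.
\end{equation}

\begin{lemma}\label{level}
For $p\le0.45$ we have $V\le\Phi(f)+(0.3f+0.026)\,\kappa(p)$, where
\[
\kappa(p)=\bigl[4(p-0.16)_+^2+2.5(p-0.3)_+^2-0.027\bigr]_+ .
\]
\end{lemma}

\begin{proof}
Along a level curve of $f$, \eqref{expl} gives
\[
\frac{d\rho}{dp}=\frac{r(5\rho-p)}{5x(3\rho-p)},\qquad \frac{dq}{dp}=-\frac{10\rho-4p}{5r(3\rho-p)},\qquad \frac{df^*}{dp}=\frac{2r^4(10\rho^2-5p\rho+p^2)}{5x^3(3\rho-p)} .
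\]
By \eqref{ids} and \eqref{dR}, $dV=4p\,df^*-3f^*dp-3f\,dq+\frac34f\,dp$ on this curve. With $\omega=r^4\rho/x^2$, this becomes
\[
\frac1\omega\frac{dV}{dp}=1+\frac{3p}2+\frac{24p}{5x}+\frac{8p(\rho-p)^2}{5x\rho(3\rho-p)}-\frac{0.25+0.3p}{\rho}-\frac{15\rho}4-\frac{2pr}{5\rho(3\rho-p)} .
\]
The fourth term is at most $\rho/4$, since $p(\rho-p)^2\le4\rho^3/27$ and $x\ge0.55$. The last fraction is at least $2pr/(15\rho^2)\ge(2p/15)(5/\rho-9)$. By the inequality of the arithmetic and geometric means,
\[
\frac1\omega\frac{dV}{dp}\le\tau(p):=1+2.7p+\frac{4.8p}{1-p}-2\sqrt{3.5\Bigl(\frac14+\frac{29p}{30}\Bigr)} .
\]
The function $\tau$ is convex. Its values at $0$, $0.16$, $0.3$, $0.45$ are below $-0.87$, $0$, $1.12$, $3.07$ respectively. So $\tau\le0$ on $[0,0.16]$, with integral below $-0.069$ over that interval, and $\tau\le8(p-0.16)+5(p-0.3)_+$ on $[0.16,0.45]$.

Next we control $\omega$ on the part of the curve between the axis and a given point. Writing $\omega=f\rho/(r(1+5\rho-2p))$, we see that $\omega$ increases with $p$. Since $r/(3x)\le d\rho/dp\le0.4$, the logarithmic derivative of $r^4/x^2$ is at most $2/(3x)$, and $\rho$ stays above $0.6$ times its final value. So $\omega$ stays above $0.6\cdot0.55^{2/3}>0.4$ times its final value. As $0.4\cdot0.069>0.027$, integration gives $V\le\Phi(f)+\omega\kappa(p)$. Finally,
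\[
\omega-0.3f\le\frac{r^4\rho(1-1.5r)}{x^2}\le\frac1{128\cdot0.55^2}<0.026,
\]
the numerator being maximal at $r=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By Lemma \ref{reduce} we may assume that $m=4$ and $a>1/8$. By Lemma \ref{basic}, $\tilde f\le f\le f(1/8,0)<0.9212$ on $(0,1]$. In \eqref{Phi} this means $r<0.92$.

{\bf (1)} By \eqref{Phi}, $\Phi$ is concave where $45\rho^2+2\rho\ge1$, which includes $r\le5/6$, and is convex elsewhere. At $r=0.92$ we have $\Phi<3.23$, while the tangent drawn at $r=5/6$ exceeds $3.234$. So every tangent drawn at some $r\le5/6$ lies above $\Phi$ on $[0,0.9212]$.

We take ten tangents. The table lists their slopes $L_i$ and the abscissas $f_i$ at which consecutive tangents meet, both rounded up. The last entry is the end of the interval, and $f_0=0$.
\[
\small\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccccccccc}
r&0.3&0.4&0.5&0.55&0.6&0.65&0.7&0.75&0.8&5/6\\ \hline
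L_i&11.477&7.667&5.4&4.586&3.917&3.363&2.905&2.534&2.25&2.12\\
f_i&.0222&.0687&.1344&.1960&.2736&.3668&.4741&.5910&.6934&.9212
\end{array}
\]
The first tangent is below $0.0447$ at $f=0$. So $\Phi\le\Phi^+$, where $\Phi^+(0)=0.0447$ and $\Phi^+$ has slope $L_i$ on $[f_{i-1},f_i]$. For $c>0$ put
\begin{align*}
\Lambda(c)&=\int_0^1\max_{0\le f\le f_{10}}\bigl(u^{3/4}\Phi^+(f)-cf\bigr)\,du\\
&=\frac47\cdot0.0447+\sum_{i:\,L_i>c}(f_i-f_{i-1})\Bigl(\frac47L_i-c+\frac37c^{7/3}L_i^{-4/3}\Bigr).
\end{align*}
Evaluating these sums, we find
\[
\begin{array}{c|cccccc}
c&1.8&2&2.2&2.4&2.7&3\\ \hline
\Lambda(c)\le&0.5741&0.4972&0.4352&0.3836&0.3202&0.2697
\end{array}
\]

{\bf (2)} Here $h(p)=2(1-p)^3(1+p)$. Consider the polygonal line in the $(a,b)$-plane with vertices
\[
A_0=(0.2665,0.2665),\quad A_1=(0.22,0.3162),\quad A_2=(0.17,0.3786),\quad A_3=(0.125,0.446).
\]
We have $h(a)+h(b)<2$ at each vertex and so, by convexity, on the whole line. For our obstacle $1/8<a<0.2665$, and the point $(a,b)$ lies below the line. In particular $b<0.45$. By \eqref{VV} and Lemma \ref{level}, for any $c,\tilde c>0$,
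\[
2\le\Xi(a,b):=\Lambda(c)+cb+\Lambda(\tilde c)+\tilde ca+\kappa(a)(0.3b+0.015)+\kappa(b)(0.3a+0.015)-\tfrac34ab .
\]
On the three segments we choose $c,\tilde c$ as follows.
\[
\begin{array}{c|cc|cc}
\text{segment}&c&\tilde c&\multicolumn{2}{c}{\text{upper bounds for $\Xi$ at the ends}}\\ \hline
A_0A_1&2.2&2.4&\qquad1.9950&1.9961\\
A_1A_2&2&2.7&\qquad1.9975&1.9972\\
A_2A_3&1.8&3&\qquad1.9989&1.9984
\end{array}
\]
The function $\Xi$ is convex on each segment. Indeed, there $\sigma=-da/db\in(0,1)$, the function $\kappa$ is convex, and
\[
\frac{d^2\Xi}{db^2}\ge\kappa''(b)(0.3a+0.015)+\sigma\bigl(1.5-0.6\kappa'(a)-0.6\kappa'(b)\bigr).
\]
On the first two segments $\kappa'(a)+\kappa'(b)<2.5$. On the third, $\kappa'(a)=0$, $\kappa'(b)<3.1$ and $\kappa''(b)=13$.

So $\Xi<2$ on the line. Since $\Xi$ increases with $b$, we have $\Xi<2$ below the line too, a contradiction.
\end{proof}

\section{Hamilton cycles}

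Together with Theorems \ref{large} and \ref{two}, the next result completes the proofs of Theorems \ref{ham} and \ref{pack}.

\begin{theorem}\label{transfer}
Let $2\le k\le m-2$, and suppose that $(m,k)$ has no obstacle. Then whp $G_m^n$ contains $\lfloor k/2\rfloor$ Hamilton cycles and, if $k$ is odd and $n$ is even, a perfect matching, all edge-disjoint.
\end{theorem}

Write $G=G_m^n$. Call a marked vertex \emph{free} if its $m-1$ non-special out-edges all have heads above $n/2$. Let $G_0$ be $G$ without the special edges of the free vertices, so that $G(\eps)\subseteq G_0$. Conditioned on $\mathbf W$, on the marking and on $G_0$, the missing edges still choose their heads independently, as in the pairing model.

\subsection{Small traps are unlikely}
Given $S\subseteq[n]$, call an edge with tail in $S$ \emph{tied} if its head is in $S$ or is joined to $S$ by another edge of $G$. A nonempty set $S$ is a \emph{trap} if
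\begin{itemize}
\item $S$ and its neighbors in $G_0$ comprise at most $m|S|$ vertices, and
\item each $v\in S$ has three tied out-edges, or else is marked and has two tied out-edges with heads above $n/2$.
\end{itemize}

\begin{lemma}\label{trap}
For every $\eta>0$ there are $\eps_0,\gamma>0$ such that, for $\eps\le\eps_0$, with probability at least $1-\eta$ there is no trap of size at most $\gamma n$.
\end{lemma}

\begin{proof}
The positive constants $c,C$ below depend on $m$ and $\eta$ only.

{\bf (1)} By the strong law, with probability at least $1-\eta/6$ we have $i/C\le W_i\le Ci$ for all $i$. Then $\xi_v$ is within a constant factor of $\Omega_vv^{-1/2}$, where the $\Omega_v=W_{mv}-W_{m(v-1)}$ are independent copies of $\Gamma_m$. For $j\ge0$, the number of $v$ with $\Omega_v^2/v>4^{-j}$ has mean and variance $O(4^j)$. So by the inequalities of Chebyshev and Markov, outside a further event of probability $\eta/6$,
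\begin{equation}\label{w1}
\text{the $j$-th largest $\xi_v$ is at most $Cj^{-1/2}$ for all $j$},\qquad\sum_{n/2<v\le n}\xi_v^2\le C .
\end{equation}
In particular $\xi(Z)\le C|Z|^{1/2}$ for all $Z$. Also $\ex[e^{-y\Omega_v}]\le y^{-m}$. So for any given $c$, and for $C$ large, outside one more event of probability $\eta/6$,
\begin{equation}\label{w2}
\sum_{v\le n}(n/v)^{m/2}\exp(-cn^{1/2}\xi_v)\le Cn .
\end{equation}
We condition on such a $\mathbf W$.

{\bf (2)} Fix $S$ with $|S|=s\le\gamma n$, and let $L=\log(n/s)$. Expose the marks and the out-edges of the vertices outside $S$. Among the exposed edges entering $S$, let $d_2$ count the special ones with tails above $n/2$, and let $d_1$ count the rest. The latter belong to $G_0$, so $d_1\le m^2s$ if $S$ is a trap. Let $Z$ consist of $S$ and the tails of all these edges.

Now expose the out-edges of $S$. Let $J_1$ and $J_2$ be the sets of tied edges with heads at most $n/2$ and above $n/2$ respectively. There are at most $3^{ms}$ possible pairs $(J_1,J_2)$. No vertex outside $Z$ is the head of exactly one tied edge. Put $z_1=(s/L)^{1/2}$ and $z_2=s^{1/2}$. Let $\la_y=z_1\xi_y$ for $y\le n/2$, and $\la_y=z_2\xi_y$ for $y>n/2$. By exponential generating functions, the sum of $\prod\xi_{\mathrm{head}}$ over all admissible heads of the edges in $J_1\cup J_2$ is at most
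\[
\frac{|J_1|!}{z_1^{|J_1|}}\,\frac{|J_2|!}{z_2^{|J_2|}}\prod_{y\in Z}e^{\la_y}\prod_{y\notin Z}(e^{\la_y}-\la_y).
\]
We have $e^\la-\la\le\exp(\min(\la,\la^2))$. Treating the $s$ largest weights separately, we get $\sum_y\min(\la_y,\la_y^2)\le Cs$ from \eqref{w1}. If $d_1\le m^2s$, then
\[
\sum_{y\in Z}\la_y\le C\bigl(s(s+d_1+d_2)\bigr)^{1/2}\le C's+d_2-d_1 .
\]
An edge with tail $v$ contributes a further factor $Cv^{-1/2}$. In total, an edge of $J_1$ costs at most $C(sL/v)^{1/2}$, and an edge of $J_2$ at most $C(s/v)^{1/2}$. The marks on $S$ are independent of the heads. Hence the conditional probability that $S$ is a trap is at most
\begin{equation}\label{trapb}
C^se^{d_2-d_1}\Bigl[\Bigl(\frac{sL}n\Bigr)^{3/2}+\frac{\eps s}n\Bigr]^s\prod_{v\in S}(n/v)^{m/2}.
\end{equation}

{\bf (3)} Let $y>n/2$, $y\notin S$. Each out-edge of $y$ enters $S$ with probability within a constant factor of $\beta_y=\xi(S\cap[y-1])n^{-1/2}$. For small $\eps$, the factor that $y$ contributes to $\ex[e^{d_2-d_1}]$ is therefore at most
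\[
(1-\eps)(1-c\beta_y)+\eps(1+C\beta_y)\le e^{-c\beta_y/2}.
\]
There are at least $n/4$ such $y$, and the other vertices contribute factors at most $1$. So $\ex[e^{d_2-d_1}]\le\exp(-cn^{1/2}\xi(S\cap[n/2]))$, with a smaller $c$. Summing \eqref{trapb} over $S$ by means of \eqref{w2}, we bound the expected number of traps of size $s$ by
\[
\frac{(Cn)^s}{s!}\Bigl[\Bigl(\frac{sL}n\Bigr)^{3/2}+\frac{\eps s}n\Bigr]^s\le\bigl[C'(\gamma^{1/3}+\eps)\bigr]^s .
\]
For small $\gamma$ and $\eps$ the sum over $s\ge1$ is below $\eta/2$.
\end{proof}

\subsection{Proof of Theorem \ref{transfer}}
Fix $\eta>0$. Take $\gamma$ from Lemma \ref{trap}, and $\eps\le\eps_0$ small enough for Theorem \ref{frac}.

Let $G_0\subseteq G'\subseteq G$. A \emph{system} for $G'$ consists of $\lfloor k/2\rfloor$ Hamilton cycles of the complete graph on $[n]$, together with a perfect matching if $k$ is odd and $n$ is even. Each edge of each member is labeled \emph{real} or \emph{fake}. Real edges must belong to $G'$, and no pair of vertices may be real in two members. Let $\varphi(G')$ be the least number of fake edges in a system. We have to show that $\varphi(G)=0$.

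{\bf (1)} \emph{Whp $\varphi(G_0)=o(n)$.} Take a maximum fractional $k$-matching that is an extreme point of the polytope. By extremality, its non-integral edges meet at least as many vertices of load $k$ as there are such edges. Each of those vertices meets at least two of them. So the non-integral edges form disjoint cycles. By Lemma \ref{local}, whp every family of disjoint cycles in $G$ has $o(n)$ members. Rounding along these cycles and using Theorem \ref{frac}, we obtain a subgraph of $G_0$ with maximum degree at most $k$ and $(k/2-o(1))n$ edges.

Give its edges the weight $2/k$ and repeat the argument. We get a subgraph with maximum degree at most $2$ and $n-o(n)$ edges. It has $o(n)$ components. After breaking its cycles, we can complete it to a Hamilton cycle with $o(n)$ fake edges. Remove this subgraph, delete $o(n)$ more edges to make the maximum degree at most $k-2$, and continue. For odd $k$, what finally remains is a matching that misses $o(n)$ vertices.

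{\bf (2)} \emph{Rotations.} Suppose that $\varphi(G')>0$, and take an optimal system. Remove a fake edge from one member. This leaves a Hamilton path, or a matching that misses two vertices. In either case there are two \emph{ends}, $x$ and $z$. Call an edge of $G'$ \emph{available} if it is not real in another member. By optimality, $xz$ is not available.

Keep $x$ fixed. Let $zy$ be an available edge, where $y$ is not the path neighbor of $z$. Let $y^+$ be the vertex following $y$ on the path from $x$, or the partner of $y$ in the matching. A \emph{rotation} inserts $zy$ as a real edge and deletes $yy^+$, so that $y^+$ replaces $z$ as an end. By optimality $yy^+$ was real. Let $S$ be the set of all ends reachable by rotations with $x$ fixed, including $z$. We claim that $S$ is a trap.

The first condition is P\'osa's argument. Every deleted edge has an endpoint in $S$. So if neither $y$ nor any of its neighbors in the initial path or matching lies in $S$, then $y$ always keeps those neighbors. Such a $y$ has no available edge to $S$. Counting the unavailable edges as well, we see that $S$ and its neighbors comprise at most $(k+1)|S|$ vertices.

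For the second condition, let $v\in S$, and consider an out-edge $vy$ of $v$ in $G_0$. It is tied if it is a loop or is parallel to another edge. It is also tied if it can be used for a rotation, because then $yy^+$ joins $y$ to $S$. This leaves at most $k-1\le m-3$ out-edges. So $v$ has three tied out-edges, or else is free and has two tied out-edges with heads above $n/2$. The claim follows. Hence, unless $G$ has a trap of size at most $\gamma n$, we have $|S|>\gamma n$.

{\bf (3)} \emph{Stars.} A rotation need not end at a free vertex, so we use the missing edges in pairs. Put $n_1=(1-\gamma/2)n$. A \emph{star} consists of a vertex $y$, its center, and all neighbors of $y$ in $G_0$, provided that all these vertices are free and exceed $n_1$.

In the P\'olya point tree, the following has positive probability. The root and its $m$ old children are marked and have no young children, and all vertices within distance two of the root have positions above $(1-\gamma/2)^{1/2}$. Distinct vertices of $G$ with such neighborhoods are centers of disjoint stars. So whp $G_0$ has at least $c_1n$ disjoint stars, for some $c_1>0$.

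By the law of large numbers there is also $c_2>0$ such that whp $\xi(Z)\ge c_2W_{mn}^{1/2}$ for every $Z\subseteq[n]$ with $|Z|\ge\gamma n/3$. We condition on $\mathbf W$, the marking and $G_0$ with these two properties and with $\varphi(G_0)=o(n)$.

{\bf (4)} \emph{Exposing the missing edges.} Start from $G'=G_0$ and go through the disjoint stars. Skip a star if its center has been hit by an edge exposed earlier. Stop if $\varphi(G')=0$, or if a set of ends has size at most $\gamma n$.

At a star with center $y$, form $S$ as in (2), and add the special edge of $y$ to $G'$. With probability at least $c_2$ its head $z$ is in $S\cap[n_1]$. Suppose that it is, and that $\varphi(G')$ has not decreased. The pair $zy$ is new, so it is available, and by optimality it can be used for a rotation. The new end $y^+$ was joined to $y$ by a real edge. Therefore $y^+$ belongs to the star, and its special edge is still unexposed.

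Now keep $y^+$ fixed and rotate the other end, obtaining a set $S'$ with $|S'|>\gamma n$. Add the special edge of $y^+$ to $G'$. With probability at least $c_2$ it is an available edge with head in $S'\cap[n_1]$. It then joins the two ends, and $\varphi(G')$ decreases.

So each star that we use reduces $\varphi$ with conditional probability at least $c_2^2$, unless the process stops. Each exposes at most two edges, and so causes at most two other stars to be skipped. Thus $c_1n/3$ attempts are at our disposal, while only $o(n)$ successes are needed. Whp the process stops, and then either $\varphi(G)=0$ or $G$ has a trap of size at most $\gamma n$. By Lemma \ref{trap},
\[
\pr(\varphi(G)>0)\le\eta+o(1).
\]
Since $\eta$ was arbitrary, the proof is complete. \qed

\end{document}
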